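\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Po}{\mathcal P}
\newcommand{\CC}{\mathfrak C}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}
\title{Minimal covers of almost all convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal regular cover of almost every convex polyhedron. If the polyhedron has $2n$ flags, the automorphism group of the cover is $A_n\wr C_2$ or a specified subgroup of index two in $S_n\wr C_2$, according to the parities of the numbers of vertices and faces. The proportion of exceptions is exponentially small, and all but finitely many of them are branched covers of smaller objects. In every higher dimension we likewise determine the cover, and prove it unique, for almost all simplicial polytopes, almost all simple polytopes, and almost all polytopes with facets of bounded size.
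\end{abstract}
\maketitle

\section{Introduction}
A convex polytope is rarely regular, but it is always a quotient of a regular abstract polytope \cite{Har99}, and even of a finite one \cite{MS14}. One would like to know its smallest regular covers. In rank $3$ there is exactly one, and its automorphism group is the monodromy group of the polyhedron \cite{MPW14}. In higher rank the monodromy group of an abstract polytope may fail the intersection condition, and there can be infinitely many minimal regular covers \cite{MPW12}. Deciding when the intersection condition holds, and finding the order of the monodromy group, are Problems 4 and 8 in the list of Cunningham and Pellicer \cite{CP18}.

So far the covers have been worked out one family at a time. Hartley and Williams treated the sporadic Archimedean solids \cite{HW10}, and Hartley, Pellicer and Williams the prisms and antiprisms \cite{HPW12}. Later work deals with pyramids \cite{BMMOW14}, truncated simplices \cite{BMOW15}, and products and related operations \cite{GH18,CPW22}. These calculations rely on symmetry or on a special construction, and they reach very few convex polytopes.

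Here we solve the problem for all convex polyhedra outside an exponentially small proportion. The answer is that a polyhedron with $2n$ flags has a monodromy group containing $A_n\times A_n$, which fixes the group exactly (Theorems \ref{t:main} and \ref{t:group}). We also identify the exceptions. Apart from finitely many, they are the polyhedra whose flag graph properly covers an edge-coloured graph with more than two vertices (Theorem \ref{t:polyhedra}).

Our method uses no enumeration of polytopes, and so it works in every dimension. Fix $d\ge4$ and $k\ge d$, and count by their flags the convex $d$-polytopes whose facets have at most $k$ vertices. We show that all but an exponentially small proportion have a unique minimal regular cover, with group containing $A_n\times A_n$. For $d\ge5$ this group is $A_n\wr C_2$. The case $k=d$ covers simplicial polytopes and, by duality, simple ones.

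These results are geometric analogues of Dixon's theorem that two random permutations almost surely generate $A_n$ or $S_n$ \cite{Dix69}. As there, the task is to exclude imprimitive groups and then small primitive ones, and for the second step we follow Babai \cite{Bab89}. The first step is the main difficulty. For it we adapt the pattern theorems of Kesten \cite{Kes63} and of Bender, Gao and Richmond \cite{BGR92}. We then modify many patterns independently, as Richmond and Wormald did to prove that almost all maps are asymmetric \cite{RW95}. The new ingredient is a decoding argument that excludes all branched coverings at once, whatever their degree and however they ramify.

\section{Background}
We follow \cite{MS02} for abstract polytopes and \cite{Zie95} for convex ones. Throughout, $\Po$ is a convex $d$-polytope with $d\ge3$, taken up to isomorphism of face lattices, and $N=2n$ is its number of flags. Thus $n\ge12$.

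Let $W$ be the group generated by involutions $r_0,\dots,r_{d-1}$, subject only to $r_ir_j=r_jr_i$ for $|i-j|\ge2$. It acts transitively on the flags, on the right, with $r_i$ sending each flag to its $i$-adjacent flag. A word in the generators therefore defines a walk in the flag graph from any starting flag. The polytope is determined by the stabilizer in $W$ of a flag. The image of $W$ in the symmetric group on the flags is the \emph{monodromy group} $\Mon(\Po)$.

A group generated by such involutions is a \emph{string C-group} if
\[\langle r_i:i\in I\rangle\cap\langle r_i:i\in J\rangle=\langle r_i:i\in I\cap J\rangle\]
for all $I$ and $J$. These are the automorphism groups of regular abstract polytopes. We use the following facts \cite[Proposition 3.16 and Corollary 6.2]{MPW14}.

\begin{theorem}\label{t:mon}
If $\Mon(\Po)$ is a string C-group, then the corresponding regular polytope is the unique minimal regular cover of $\Po$. This is always the case when $d=3$.
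\end{theorem}

The flag graph of $\Po$ is bipartite, with $n$ \emph{white} and $n$ \emph{black} flags. The subgroup $W^+$ of words of even length is transitive on each colour, and we write $\Mon^+(\Po)$ for its image. We call $\Po$ \emph{full} if $\Mon(\Po)$ contains the product $A_n\times A_n$ of the alternating groups on the two colours.

A \emph{congruence} is a $W$-invariant equivalence relation $\sim$ on the flags. Its classes have equal size, and $W$ acts on them. They form an edge-coloured graph covered by the flag graph. Every $\Po$ has a congruence with one class and a congruence with two. We call $\Po$ \emph{irreducible} if the only congruence with more than two classes is equality. For instance, a prism other than the cube is reducible, since its three flag orbits form a congruence.

A \emph{hinge} is a face of dimension $d-3$, and its \emph{degree} is the number of facets containing it. Put
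\[y=r_{d-2}r_{d-1}.\]
The cycle of $y$ through a flag has length equal to the degree of the hinge in that flag.

We identify the flags in a simplex facet with the orderings $(v_1,\dots,v_d)$ of its vertices. For $i\le d-2$ the generator $r_i$ exchanges $v_{i+1}$ and $v_{i+2}$, and the hinge of the flag is $\{v_1,\dots,v_{d-2}\}$.

\section{On Irreducibility and the Size of the Monodromy Group}

\begin{proposition}\label{p:full}
If $\Po$ is irreducible, then $W^+$ is primitive on the white flags. Moreover, $\Po$ is full if and only if it is irreducible and the group induced on the white flags contains $A_n$.
\end{proposition}

\begin{proof}
A $W^+$-invariant partition of the white flags into $b$ blocks, together with its image under $r_0$, is a congruence with $2b$ classes. This proves the first claim.

Suppose that $\Po$ is irreducible and that the group induced on the white flags contains $A_n$. Conjugating by $r_0$ gives the same for the black flags. The kernel of $\Mon^+(\Po)$ on the white flags acts on the black flags as a normal subgroup, so it is trivial or contains $A_n$. In the latter case conjugation by $r_0$ shows that $\Po$ is full. In the former case $\Mon^+(\Po)$ is $A_n$ or $S_n$, and its two actions of degree $n$ are equivalent because $n>6$. Then having the same stabilizer in $W$ is a congruence with $n$ classes of size two, a contradiction.

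Conversely, let $\Po$ be full and let $\Phi\sim\Psi$ be distinct congruent flags. Applying the elements of $A_n\times A_n$ that fix $\Phi$, we find that all flags of the colour of $\Psi$ are congruent. Hence there are at most two classes.
\end{proof}

We recall two consequences of the classification of finite simple groups. The primitive subgroups of $S_n$ form at most $n^{c\log n}$ conjugacy classes, for an absolute constant $c$ \cite{PS97}. A primitive subgroup not containing $A_n$ has order less than $50n^{\sqrt n}$ \cite{Mar02}.

\begin{corollary}\label{c:few}
For fixed $d$, at most $\exp(O(\sqrt N\log N))$ convex $d$-polytopes with $N$ flags are irreducible but not full.
\end{corollary}

\begin{proof}
Such a polytope is determined by the action of the $d-1$ generators $r_0r_i$ of $W^+$ on the white flags. By Proposition \ref{p:full} they generate a primitive group not containing $A_n$. Up to conjugacy there are at most $n^{c\log n}(50n^{\sqrt n})^{d-1}$ choices.
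\end{proof}

In dimension three much more is true. The next statement is the genus zero case of a theorem of Neftin and Zieve \cite[Theorem 1.1]{NZ24}, translated by Riemann's existence theorem. We use it only for Theorem \ref{t:polyhedra}.

\begin{theorem}\label{t:NZ}
Let $G$ be a primitive group of sufficiently large degree $n$, generated by permutations $x,y,z$ with $xyz=1$ that have $n+2$ cycles in total. Then one of the following holds:
\begin{enumerate}
\item $G$ contains $A_n$;
\item $G$ is $A_\ell$ or $S_\ell$, acting on the two-element subsets of an $\ell$-set;
\item $G\le S_\ell\wr C_2$ in the product action, with $n=\ell^2$;
\item $n$ is a prime or the square of a prime.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:polyhedra}
With at most finitely many exceptions, a convex polyhedron is full if and only if it is irreducible.
\end{theorem}

\begin{proof}
Let $\Po$ be a large irreducible polyhedron with $f_0$ vertices, $f_1$ edges and $f_2$ faces. On the $n=2f_1$ white flags, $x=r_0r_1$, $y=r_1r_2$ and $z=r_2r_0$ have $f_2$, $f_0$ and $f_1$ cycles respectively. By Euler's formula and Proposition \ref{p:full}, Theorem \ref{t:NZ} applies, and it suffices to exclude cases (2)--(4).

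Note that $z$ is an involution without fixed points, and that all cycles of $x$ and $y$ have length at least $3$. Case (2) is impossible because an involution of $S_\ell$ fixes some two-element subset. Case (4) is impossible because $n$ is even.

Consider case (3). An element outside $S_\ell\times S_\ell$ is conjugate in $S_\ell\wr C_2$ to a map $(i,j)\mapsto(j,ia)$ with $a\in S_\ell$. Its square is $(a,a)$, so if it is an involution then $a=1$ and it has fixed points. Hence $z\in S_\ell\times S_\ell$, and by primitivity both $x$ and $y$ lie outside this subgroup.

Write $x$ in the form above. Then $a$ has no fixed points, since $x$ has none. Let $t$ be the number of points in $3$-cycles of $a$. The fixed points of $x^3$ are the $t$ pairs $(ja,j)$ with $ja^3=j$. They are among the $t\ell$ pairs whose first entry lies in a $3$-cycle of $a$, and each of these pairs lies in a cycle of $x$ of length divisible by $3$. Therefore
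\[f_2\le \frac t3+\frac{t\ell-t}{6}+\frac{n-t\ell}{4}=\frac n4-\frac{t(\ell-2)}{12}\le\frac n4 .\]
The same argument gives $f_0\le n/4$. This contradicts $f_0+f_2=n/2+2$.
\end{proof}

\section{Caps of Convex Polytopes}
Fix $d\ge3$ and $k\ge d$. We allow $k=\infty$ when $d=3$, and otherwise require $k$ to be finite. Let $\CC=\CC(d,k)$ be the class of convex $d$-polytopes whose facets have at most $k$ vertices. So $\CC(3,\infty)$ consists of all convex polyhedra, and $\CC(d,d)$ of all simplicial $d$-polytopes.

If $k$ is finite, call every facet \emph{small}. If $k=\infty$, call a face of a polyhedron small when it has at most $12$ sides. A polyhedron has at least $f_1/3$ faces and their average size is less than $6$, so at least half of them are small. In every case, then, small facets have boundedly many flags, and there is a constant $\gamma>0$ such that each $\Po\in\CC$ has at least $\gamma N$ small facets.

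To \emph{stack} on a facet $F$ is to add a vertex just beyond it, which replaces $F$ by the pyramids over the facets of $F$. This preserves $\CC$, and it can be undone combinatorially if the new vertex is known.

To \emph{prepare} $F$, choose a chain of faces $F_1<\dots<F_{d-1}=F$ and stack $d-2$ times: first on $F$, with new vertex $a_1$, then on the join $F_{d-2}*a_1$, with new vertex $a_2$, and so on. This produces the simplex facet $F_1*a_1*\dots*a_{d-2}$ and leaves the other original facets alone.

Two convex $d$-polytopes can be \emph{glued} along simplex facets, using any bijection of their vertices. After a projective transformation the union is convex, and its proper faces are those of the two polytopes except for the common facet \cite[\S3.2]{RG96}. Gluing preserves $\CC$.

To reverse this operation, define a \emph{neck} of $\Po$ to be a set $T$ of $d$ vertices such that every proper subset of $T$, but not $T$ itself, is the vertex set of a proper face. Then $T$ spans a hyperplane $H$. Each facet of the simplex $\operatorname{conv}T$ is a face of $\Po$, hence of $\Po\cap H$, so $\Po\cap H=\operatorname{conv}T$. It follows that $H$ meets the interior of $\Po$, and that no proper face has vertices strictly on both sides of $H$. Thus $H$ cuts $\Po$ into two convex \emph{pieces}, from which $\Po$ is obtained by gluing. The two sets of facets are the components of the dual graph once the adjacencies across ridges in $T$ are deleted, so they do not depend on the realization.

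A \emph{pattern} is a pair $(\X,E)$, where $\X\in\CC$ and $E$ is a simplex facet of $\X$. If a piece of $\Po$, together with its facet $\operatorname{conv}T$, is isomorphic to $(\X,E)$, we call the facets of $\Po$ in that piece a \emph{cap} of type $(\X,E)$. The flags of the cap are the flags in these facets. Once $\Po$ is larger than $\X$, whether a set of facets is such a cap depends only on the complex that these facets form.

\begin{lemma}\label{l:disjoint}
If two distinct caps of $\Po$ have the same number of flags, and this number is less than $N/2$, then they have no facet in common.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be their necks. Any two vertices of $T'$ span an edge, so they do not lie strictly on opposite sides of the hyperplane of $T$. Hence $\operatorname{conv}T'$ lies in one piece of $T$. The interior of the other piece then misses the hyperplane of $T'$, so that piece lies within a piece of $T'$. Consequently the two caps are disjoint, or are nested, or together contain all facets. The hypotheses exclude the last two cases.
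\end{proof}

Let $c_N$ be the number of polytopes in $\CC$ with at most $N$ flags.

\begin{lemma}\label{l:growth}
The limit $\mu=\lim c_N^{1/N}$ exists, and $1<\mu<\infty$.
\end{lemma}

\begin{proof}
The barycentric subdivision of the boundary of $\Po$ is polytopal, hence shellable, and has $N$ facets. It arises from at most $d!$ polytopes, since the ranks of the vertices of one of its facets determine all the others. In fixed dimension there are only exponentially many shellable simplicial spheres with $N$ facets \cite[Main Theorems 1 and 2]{BZ11}. So $c_N$ grows at most exponentially.

Let $a_N$ count, up to isomorphism, the pairs $(\Po,\Phi)$ where $\Po\in\CC$ has at most $N$ flags and $\Phi$ is a flag in a simplex facet. Clearly $a_N\le Nc_N$. Preparing a small facet, and listing the new vertices last in $\Phi$, shows that $c_N\le a_{N+C}$ for a constant $C$.

Given two such pairs, take a simplex with vertices $0,\dots,d$. Glue the two polytopes to its facets opposite $1$ and $2$, respecting the orderings of the vertices, and distinguish the flag $(1,\dots,d)$. This flag and the facet opposite $3$ identify the vertices $0,\dots,d$ in the result, so both pairs can be recovered. Hence $a_{N+N'+(d+1)!}\ge a_Na_{N'}$. By Fekete's lemma, $a_N^{1/N}$ tends to a limit greater than $1$, and $c_N^{1/N}$ has the same limit.
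\end{proof}

A subset of $\CC$ is \emph{negligible} if the number $b_N$ of its members with exactly $N$ flags satisfies $\limsup b_N^{1/N}<\mu$. Finite unions of negligible sets are negligible. A property holds for \emph{almost all} $\Po\in\CC$ if the exceptions form a negligible set. By Lemma \ref{l:growth}, their proportion among the polytopes with at most $N$ flags is then less than $e^{-\varepsilon N}$, for some $\varepsilon>0$ and all large $N$.

\begin{proposition}\label{p:pattern}
For each pattern $(\X,E)$ there is $\delta>0$ such that almost all $\Po\in\CC$ have at least $\delta N$ caps of type $(\X,E)$.
\end{proposition}

\begin{proof}
To \emph{graft} at a small facet, prepare it and glue $\X$ along $E$ to the resulting simplex. There is a constant $C$ such that grafting adds at most $C$ flags and creates at most $C$ new facets.

Fix $0<\delta<\gamma$, let $N$ be large, and put $t=\lceil\delta N\rceil$. Let $b_N$ count the $\Po\in\CC$ with $N$ flags and fewer than $t$ caps of the given type. Such a polytope has at most $N$ automorphisms. So there are at least $b_N(\gamma N/t)^t/N$ non-isomorphic pairs consisting of such a polytope and a set of $t$ small facets.

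For each pair, graft at the $t$ facets. The result $\Po'$ has at most $N+Ct$ flags. Its caps of type $(\X,E)$ that contain no new facet are caps of $\Po$. By Lemma \ref{l:disjoint}, at most $Ct$ of them contain a new facet. Thus $\Po'$ has at most $(C+1)t$ caps of this type.

The pair can be recovered from $\Po'$, the set of $t$ grafted caps, and an ordering of each of their necks that identifies the vertices added in the preparation. Therefore
\[b_N(\gamma N/t)^t/N\le c_{N+Ct}\,2^{(C+1)t}(d!)^t.\]
Taking $N$th roots gives
\[\limsup b_N^{1/N}\le\mu\,\bigl(2^{C+1}d!\,\mu^C\delta/\gamma\bigr)^{\delta},\]
which is less than $\mu$ when $\delta$ is small.
\end{proof}

\section{Typical Convex Polytopes}
We now construct two patterns $(\X_0,E)$ and $(\X_1,E)$ of equal size that a congruence can neither fold nor confuse with each other. We use repeatedly that stacking on a simplex facet raises the degree of each of its hinges by one, and creates new hinges of degree $3$.

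Start from a simplicial polytope whose boundary is the barycentric subdivision of the boundary of a $d$-simplex. Its hinges have degree $4$ or $6$. It has three pairwise disjoint facets $M$, $K$ and $L$, for example those given by three cyclic shifts of an ordering of the vertices of the simplex. We modify it near each of them in turn.

\smallskip
\emph{The marker.} Write $M=\{x_1,\dots,x_d\}$ and $M_{ab}=M\setminus\{x_a,x_b\}$, and let $\Theta$ be the flag $(x_1,\dots,x_d)$. Since $M_{ab}$ has degree at least $4$, it lies in a facet $M_{ab}\cup\{v_1,v_2\}$ with $v_1,v_2\notin M$. Stack successively on the facets $M_{ab}\cup\{v_j,v_{j+1}\}$, calling the new vertex $v_{j+2}$.

Each step raises the degree of $M_{ab}$ by one and affects no other hinge of $M$. Any hinge other than $M_{ab}$ lies in at most two of the stacked facets. Doing this for every pair $\{a,b\}$, we give the hinges $M_{ab}$ distinct prime degrees $p_{ab}$, as large as we please. All other degrees stay bounded in terms of $d$.

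\smallskip
\emph{The switch.} Write $K=\{z_1,\dots,z_d\}$. The \emph{collar} consists of the facets other than $K$ that contain a hinge of $K$. It contains all facets adjacent to $K$. Its flags induce a connected subgraph of the flag graph, because any two of those adjacent facets are joined around a hinge of $K$.

Stack on $K$, with new vertex $z_0$. In \emph{state} $0$, stack again on $\{z_0\}\cup K\setminus\{z_2\}$. In \emph{state} $1$, stack instead on $\{z_0\}\cup K\setminus\{z_1\}$. The facets that replace $K$ form the \emph{core}, and the core and collar together form the \emph{zone}.

The hinge $K\setminus\{z_1,z_3\}$ has some degree $q$ in state $0$, and degree $q+1$ in state $1$. Choose a collar flag $\Lambda$ containing this hinge, and let $u$ be the word $y^q$. The walk from $\Lambda$ along $u$ stays in the zone, and
\begin{equation}\label{e:test}
\Lambda u=\Lambda\ \text{ in state }0,\qquad \Lambda u\ne\Lambda\ \text{ in state }1.
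\end{equation}

\emph{The tail.} By Balinski's theorem, deleting two facets does not disconnect the dual graph of a $d$-polytope. So $\Lambda$ is joined to $\Theta$ by a walk avoiding $L$ and the core. There is also a number $D$ such that, in both states, every zone flag is joined to $\Theta$ by a walk of length at most $D$ avoiding $L$.

Order the vertices of $L$ and stack repeatedly, beginning with $L$, always on the facet formed by the $d$ most recent vertices. Let $E$ be the facet formed by the last $d$ vertices. Each vertex lies in at most $d$ of the stacked facets, so no degree rises by more than $d$.

Call a flag \emph{inner} if its facet is disjoint from $E$. Number the new vertices $1,2,\dots$ and give all earlier vertices the number $0$. The numbers at the ends of an edge differ by at most $d$. Hence, if the tail is long enough, property (b) below holds.

\smallskip
The two states give simplicial polytopes $\X_0$ and $\X_1$ with equally many flags, differing only in their cores. If the primes are large enough, both have the following properties.
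\begin{enumerate}
\item[(a)] The hinges $M_{ab}$ have distinct prime degrees $p_{ab}\ge5$. Every other hinge has degree smaller than all the $p_{ab}$.
\item[(b)] Every flag whose facet meets $M$ is inner. Every walk of length at most $D$ from a zone flag visits only inner flags.
\end{enumerate}
By (a), an isomorphism $\X_i\to\X_j$ fixes $\Theta$, and hence $\Lambda$. By \eqref{e:test} it follows that $i=j$, and the isomorphism is then the identity.

A \emph{site} of $\Po$ is a cap of type $(\X_0,E)$ or $(\X_1,E)$. By the last remark, a site $s$ has a well-defined state, core and collar, and well-defined flags $\Theta_s$ and $\Lambda_s$. The hinge of an inner flag of a site has the same degree in $\Po$ as in the pattern.

\begin{lemma}\label{l:marker}
Let $\sim$ be a congruence of $\Po$ with more than two classes, and let $s$ and $s'$ be sites, possibly equal. If $\Theta'$ is an inner flag of $s'$ and $\Theta'\sim\Theta_s$, then $\Theta'=\Theta_{s'}$.
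\end{lemma}

\begin{proof}
For each pair $\{a,b\}$, choose a word $g_{ab}$ in $r_0,\dots,r_{d-2}$ that moves the entries in positions $a$ and $b$ of an ordering to the last two places. Say that $\{a,b\}$ \emph{collapses} if $y$ fixes the class of $\Theta_sg_{ab}$.

This class is fixed by $y^{p_{ab}}$. So $\{a,b\}$ collapses whenever there is a flag $\Psi\sim\Theta_s$ such that the hinge of $\Psi g_{ab}$ has degree not divisible by $p_{ab}$. By (a), this happens if $\Psi$ is an inner flag of a site and the hinge of $\Psi g_{ab}$ is not the hinge $M_{ab}$ of that site.

Suppose that $\Theta'\ne\Theta_{s'}$. Since $d\ge3$, the sets $M_{ab}$ determine the ordering $(x_1,\dots,x_d)$. Taking $\Psi=\Theta'$, we see that some pair $\{a,b\}$ collapses. Hence
\[\Psi=\Theta_s\,g_{ab}\,y^2g_{ab}^{-1}\]
is congruent to $\Theta_s$. Its facet contains $M_{ab}$, so it is an inner flag of $s$. It lies two steps from $M$ around a hinge of degree at least $5$, so its entries in positions $a$ and $b$ are outside $M$. For any other pair $\{a',b'\}$, the hinge of $\Psi g_{a'b'}$ contains one of these entries. Thus every pair collapses.

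The flags in $M$ with hinge $M_{ab}$ form an orbit of $\langle r_0,\dots,r_{d-4},r_{d-2}\rangle$, and this group normalizes $\langle y\rangle$. So $y$ fixes the class of every flag in the facet $M$ of $s$. The set $Q$ of these classes is invariant under $r_0,\dots,r_{d-2}$, and $r_{d-1}$ acts on it as $r_{d-2}$ does. By transitivity, $Q$ is the set of all classes.

On $Q$ we have $(r_{i-1}r_i)^3=1$ for $1\le i\le d-2$, since $M$ is a simplex. If $r_{i+1}=r_i$ on $Q$, then $r_{i-1}$ commutes with $r_i$ on $Q$, and so $r_{i-1}=r_i$ there. By downward induction all the generators act alike. Hence $|Q|\le2$, a contradiction.
\end{proof}

In particular, the flags in the cycle of $y$ through $\Theta_s$ are pairwise non-congruent. This gives the following.

\begin{corollary}\label{c:many}
If $\Po$ has a site, then every congruence with more than two classes has at least $\min p_{ab}$ classes.
\end{corollary}

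\begin{lemma}\label{l:zone}
Let $\sim$ be a congruence with more than two classes. Suppose that $\Phi\sim\Psi$ are zone flags of sites $s$ and $s'$. Then $s$ and $s'$ have the same state, and $\Phi$ and $\Psi$ correspond to the same flag of the pattern.
\end{lemma}

\begin{proof}
Choose a word $w$ of length at most $D$ with $\Phi w=\Theta_s$. By (b), $\Psi w$ is an inner flag of $s'$, so $\Psi w=\Theta_{s'}$ by Lemma \ref{l:marker}. If the states agree, retracing $w$ shows that $\Phi$ and $\Psi$ correspond. In particular, distinct flags of one zone are never congruent.

Suppose that $s$ has state $0$ and $s'$ has state $1$. From $\Theta_s\sim\Theta_{s'}$ and a walk avoiding the core we get $\Lambda_s\sim\Lambda_{s'}$. Then \eqref{e:test} gives $\Lambda_{s'}u\sim\Lambda_su=\Lambda_s\sim\Lambda_{s'}$. But $\Lambda_{s'}u$ and $\Lambda_{s'}$ are distinct flags of one zone.
\end{proof}

Now let $N$ be large, and let $\Po\in\CC$ have $N$ flags and exactly $m\ge1$ sites, numbered $1,\dots,m$. They are disjoint by Lemma \ref{l:disjoint}. For $\sigma\in\{0,1\}^m$, cutting and gluing gives a polytope $\Po_\sigma\in\CC$ with $N$ flags in which site $s$ has state $\sigma(s)$.

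Changing the state of one site preserves the other sites. It also creates no new site, since a new site would be disjoint from the changed one and would survive when the change is reversed. So the families $\{\Po_\sigma\}$ partition the polytopes in $\CC$ with $N$ flags and $m$ sites.

Let $\Omega$ be the set of flags outside all the cores. This set, and the adjacencies between its members, are the same in every $\Po_\sigma$. It is connected, since a walk through a core can be rerouted through the collar. An isomorphism $\Po_\sigma\to\Po_\tau$ that fixes $\Lambda_1$ therefore fixes every $\Lambda_s$, and then $\sigma=\tau$ by \eqref{e:test}. Thus
\begin{equation}\label{e:family}
\text{each family contains at least }2^m/N\text{ non-isomorphic polytopes.}
\end{equation}

The next lemma is the heart of the argument. It says that one congruence class determines at least half of the states.

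\begin{lemma}\label{l:decode}
Let $B\subseteq\Omega$ with $\Lambda_1\in B$ and $|B|\ge2$. There are at most $2^{m/2}$ vectors $\sigma$ for which $B$ is a class of a congruence of $\Po_\sigma$ with more than two classes.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of these vectors, and fix $\sigma\in\Sigma$ with its congruence. Call a class \emph{free} if it is contained in $\Omega$. By Lemma \ref{l:zone}, the class of a collar flag is free.

We claim that any two free classes are joined by a walk through free classes. Take any walk between them in the graph of classes. A neighbour of a class containing a core flag of $s$ contains a core flag or a collar flag of $s$. So when the walk leaves the free classes, it does so from the class of a collar flag of some site, and it next returns at the class of a collar flag of the same site. We may replace this part of the walk by the image of a walk in that collar. This proves the claim.

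Let $B_s$ be the class of $\Lambda_s$ in $\Po_\sigma$. By the claim, $B_s=Bw$ for a word $w$ whose walks from all flags of $B$ stay in $\Omega$. These walks are the same in every $\Po_\tau$. Hence $B_s$ is the class of $\Lambda_s$ in $\Po_\tau$ for every $\tau\in\Sigma$.

Partition the sites by putting $s$ and $s'$ in the same part when $B_s=B_{s'}$. By Lemma \ref{l:zone}, every $\tau\in\Sigma$ is constant on each part. There are at most $m/2$ parts with more than one site. It remains to show that $\tau(s)=\sigma(s)$ whenever $\tau\in\Sigma$ and $\{s\}$ is a part.

Choose $\Psi\in B_s\setminus\{\Lambda_s\}$, and follow the walk from $\Psi$ along $u$ in $\Po_\sigma$. Suppose that $\Psi u'$ is a core flag of a site $s'$, for some initial segment $u'$ of $u$. This flag is congruent to the zone flag $\Lambda_su'$. Lemma \ref{l:zone} gives $\Psi u'=\Lambda_{s'}u'$, so $\Psi=\Lambda_{s'}$. Then $s'\ne s$ and $B_{s'}=B_s$, contrary to the choice of $s$.

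The walk therefore stays in $\Omega$, and $\Psi u$ is the same flag in every $\Po_\tau$. For $\tau\in\Sigma$, \eqref{e:test} and Lemma \ref{l:zone} now give
\[\tau(s)=0\iff\Lambda_su\in B_s\iff\Psi u\in B_s.\]
The last condition does not depend on $\tau$.
\end{proof}

\begin{proposition}\label{p:irred}
Almost all $\Po\in\CC$ are irreducible.
\end{proposition}

\begin{proof}
By Proposition \ref{p:pattern} there is $\delta>0$ such that almost all $\Po$ have at least $\delta N$ sites. Choose $\eta\in(0,1/2)$ so small that $\sum_{j\le\eta N}\binom Nj\le2^{\delta N/4}$ for all $N$.

Construct a second pair of patterns, this time with all primes greater than $1/\eta$. Almost all $\Po$ also have a cap of one of these new types. If such a $\Po$ is reducible, then by Corollary \ref{c:many} it has a congruence whose classes have size between $2$ and $\eta N$. Call a polytope with such a congruence \emph{bad}. Since $\eta<1/2$, the congruence has more than two classes.

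Consider a family $\{\Po_\sigma\}$, formed with the original patterns, that has $N$ flags and $m\ge\delta N$ sites. If $\Po_\sigma$ is bad, the class $B$ of $\Lambda_1$ lies in $\Omega$ by Lemma \ref{l:zone}. There are at most $2^{\delta N/4}$ possibilities for $B$. By Lemma \ref{l:decode}, each occurs for at most $2^{m/2}$ vectors $\sigma$. By \eqref{e:family}, the proportion of bad polytopes in the family is at most
\[N\,2^{\delta N/4-m/2}\le N\,2^{-\delta N/4}.\]
Summing over the families, at most $N2^{-\delta N/4}c_N$ polytopes with $N$ flags and at least $\delta N$ sites are bad. These form a negligible set.
\end{proof}

\subsection{Minimal Regular Cover of a Typical Convex Polytope}
To pass from the monodromy group to a regular polytope when $d\ge4$, we still need the intersection condition. We obtain it from the description of the flags of a pyramid, which is known \cite{GH18,CPW22}.

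Let $\mathcal T$ be a polytope of rank $t$. A flag of the pyramid over $\mathcal T$ is a pair $(\Psi,h)$, where $\Psi=(T_{-1},\dots,T_t)$ is a flag of $\mathcal T$ and $0\le h\le t+1$. Its face of rank $l$ is $T_l$ for $l<h$, and the join of $T_{l-1}$ with the apex for $l\ge h$. For $0\le l\le t$ we have
\[(\Psi,h)r_l=\begin{cases}(\Psi r_l,h)&\text{if }l\le h-2,\\ (\Psi,h-1)&\text{if }l=h-1,\\ (\Psi,h+1)&\text{if }l=h,\\ (\Psi r_{l-1},h)&\text{if }l\ge h+1.\end{cases}\]
Hence for each word $b$ in $r_0,\dots,r_t$ there are a number $h$ and a word $c$ in $r_0,\dots,r_{t-1}$ such that
\begin{equation}\label{e:pyr}
(\Psi,t+1)\,b=(\Psi c,h)\qquad\text{for all $\mathcal T$ of rank $t$ and all $\Psi$.}
\end{equation}

\begin{proposition}\label{p:cgroup}
For almost all $\Po\in\CC$, the group $\Mon(\Po)$ is a string C-group.
\end{proposition}

\begin{proof}
By Theorem \ref{t:mon} we may assume that $k$ is finite. For $1\le j\le d-1$, a $j$-face of a polytope in $\CC$ has at most $k-(d-1-j)$ vertices. Let $A$ be any $j$-polytope with at most this many vertices, and let $v$ be a vertex of $A$.

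The $(d-j)$-fold pyramid over $A$ has at most $k+1$ vertices, so it belongs to $\CC$. Prepare one of its facets not containing $v$. This gives a pattern whose distinguished facet avoids $v$, and in which the faces containing $v$ are unchanged. There are finitely many triples $(j,A,v)$. By Proposition \ref{p:pattern}, almost all $\Po$ have a cap of each of the resulting types. Let $\Po$ be such a polytope.

Write $G_{i,j}$ for the subgroup of $\Mon(\Po)$ generated by $r_i,\dots,r_j$. By \cite[Proposition 2E16(a)]{MS02} and induction on $j-i$, it suffices to prove that
\[G_{i,j-1}\cap G_{i+1,j}=G_{i+1,j-1}\qquad(0\le i<j\le d-1).\]
Let $g$ belong to the left side. Represent it by a word $a$ in $r_i,\dots,r_{j-1}$ and by a word $b$ in $r_{i+1},\dots,r_j$. Apply \eqref{e:pyr} to $b$, with $t=j-i-1$ and all indices shifted by $i+1$. We obtain a number $h$ and a word $c$ in $r_{i+1},\dots,r_{j-1}$. We show that $c$ represents $g$.

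Let $\Phi=(F_0,\dots,F_{d-1})$ be any flag of $\Po$. The cap made from $(j,F_j,F_0)$ contains a flag $\Phi^*=(F_0^*,\dots,F_{d-1}^*)$ with two properties. First, an isomorphism $F_j\to F_j^*$ takes $F_l$ to $F_l^*$ for all $l\le j$. Second, the section $F^*_{j+1}/F^*_i$ is a pyramid with base $F^*_j/F^*_i$, where $F_d^*=\Po$.

The flag $\Phi^*b=\Phi^*a$ still contains $F_j^*$. Therefore $h=t+1$ in \eqref{e:pyr}, and $\Phi^*a=\Phi^*c$. Both $a$ and $c$ involve only generators of index less than $j$, so this is an equation between flags of the polytope $F_j^*$. The isomorphism carries it to $\Phi a=\Phi c$. Since $\Phi$ was arbitrary, $g\in G_{i+1,j-1}$.
\end{proof}

The set counted in Corollary \ref{c:few} is negligible, because $\mu>1$. Combining this with Propositions \ref{p:irred} and \ref{p:cgroup} and Theorem \ref{t:mon}, we obtain our main result.

\begin{theorem}\label{t:main}
Let $\CC$ be the class of all convex polyhedra or, for fixed $k\ge d\ge3$, the class of convex $d$-polytopes whose facets have at most $k$ vertices. There is $\varepsilon>0$ such that, for all large $N_0$, all but a proportion $e^{-\varepsilon N_0}$ of the polytopes $\Po\in\CC$ with at most $N_0$ flags have the following properties.
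\begin{enumerate}
\item $\Mon(\Po)$ is a string C-group, so $\Po$ has a unique minimal regular cover, with automorphism group $\Mon(\Po)$.
\item $\Mon(\Po)$ contains $A_n\times A_n$, where $2n$ is the number of flags of $\Po$.
\end{enumerate}
\end{theorem}

Duality only reverses the order of the generators. So the theorem also holds for the polytopes in which each vertex lies in at most $k$ facets, and in particular for simple polytopes.

A polyhedron with $f_1$ edges has $4f_1$ flags, and by Tutte's census \cite{Tut63} there are $4^{f_1+o(f_1)}$ convex polyhedra with exactly $f_1$ edges. Hence the exceptions also form an exponentially small proportion of the polyhedra with a given number of edges.

\section{Group Structure and Genus of the Minimal Covers}
Identify the black flags with the white ones by means of $r_0$. Then $\Mon(\Po)\le S_n\wr C_2$, with $r_0$ exchanging the two factors. Put
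\[H_n=\{(g,h)\in S_n\times S_n:\operatorname{sgn}g=\operatorname{sgn}h\}\rtimes C_2 .\]
This group has order $(n!)^2$, and it contains $A_n\wr C_2$ with index two.

\begin{theorem}\label{t:group}
For every convex $d$-polytope we have $\Mon(\Po)\le H_n$. If $\Po$ is full, then $\Mon(\Po)=A_n\wr C_2$ in the following cases:
\begin{enumerate}
\item $d=3$, and the numbers of vertices and of faces are both even;
\item $d=4$, and $N$ is divisible by $8$ (as it is when $\Po$ is simplicial or simple);
\item $d\ge5$.
\end{enumerate}
For every other full polytope, $\Mon(\Po)=H_n$.
\end{theorem}

\begin{proof}
Conjugation by $r_i$ takes the action of $r_ir_j$ on the black flags to the action of its inverse on the white flags. So every element of $W^+$ has the same sign on both colours, and $\Mon(\Po)\le H_n$. For a full polytope it remains to decide whether this sign is always $+1$.

If $d=3$, then $n$ is even, and the generators $r_0r_1$ and $r_1r_2$ of $W^+$ have signs $(-1)^{f_2}$ and $(-1)^{f_0}$.

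If $d\ge4$, the pairs $\{i,j\}$ with $|i-j|\ge2$ form a connected graph on $\{0,\dots,d-1\}$, so the corresponding products $r_ir_j$ generate $W^+$. Each is an involution without fixed points, and so has sign $(-1)^{N/4}$. If $d\ge5$, the group $\langle r_0,r_2,r_4\rangle$ of order $8$ acts freely on the flags, and $8$ divides $N$. For a simplicial or simple $4$-polytope, $24$ divides $N$.
\end{proof}

This also gives the topology of the cover of a full polyhedron. Let $p$ and $q$ be the least common multiples of its face sizes and of its vertex degrees. Let $\nu$ be $(n!)^2/2$ or $(n!)^2$, as prescribed by Theorem \ref{t:group}. The cover is a regular map of type $\{p,q\}$ with $\nu$ flags, and it is orientable because $\Mon^+(\Po)$ has index two. It has $\nu/(2q)$ vertices, $\nu/4$ edges and $\nu/(2p)$ faces, so its genus is
\[1+\frac{\nu}{4}\left(\frac12-\frac1p-\frac1q\right).\]

For odd $m\ge3$, the prisms over the $m$-gon, the $2m$-gon and the $4m$-gon have the same minimal regular cover \cite{HPW12}. Such coincidences do not occur among typical polytopes.

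\begin{corollary}
If two full polytopes have monodromy groups that are isomorphic as groups with distinguished generators, then the polytopes are isomorphic.
\end{corollary}

\begin{proof}
By Theorem \ref{t:group}, the order of the group determines $n$. Consider any transitive action of $\Mon^+(\Po)$ of degree $n$. Each of the two normal factors $A_n$ acts trivially or transitively, since $A_n$ has no proper subgroup of index less than $n$. They are not both trivial, as their product has index at most two. They are not both transitive, as commuting transitive groups are regular.

So the action factors through the group induced on one colour. Since $n>6$, it is equivalent to the action on that colour. Applying this to the white flags of the second polytope shows that the two polytopes share a flag stabilizer in $W$.
\end{proof}

\section{Discussion of Results}
The minimal cover of the $4m$-prism has $48m^3$ flags \cite{HPW12}, a polynomial in the size of the prism. The cover of a typical convex polyhedron with $2n$ flags has at least $(n!)^2/2$ flags, and is within a factor two of the largest size possible. Theorem \ref{t:polyhedra} accounts for the difference: with finitely many exceptions, a smaller group always comes from a congruence. We have no explicit bound on those exceptions and know of none that actually occurs. Is every irreducible convex polyhedron full? Does Theorem \ref{t:polyhedra} extend to higher dimensions?

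Theorem \ref{t:main} does not treat the class of all convex $d$-polytopes for $d\ge4$. The bound on the facets enters in two places. It supplies linearly many facets that can be modified at bounded cost, as needed in Lemma \ref{l:growth} and Proposition \ref{p:pattern}. It also makes the list of patterns in Proposition \ref{p:cgroup} finite. We expect almost all convex $d$-polytopes to be full without this bound. The intersection condition is less clear, since it may then depend on the few largest facets and vertex-figures.

Finally, symmetric polyhedra are never full, because the flags of a full polytope have distinct stabilizers. It would be interesting to determine the minimal regular cover of a typical convex polyhedron with a prescribed symmetry group.

\end{document}
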